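# On the birational type of varieties with nef anticanonical divisors

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

This note compares pairs with nef anticanonical divisors with log Calabi–Yau pairs, that is, log canonical pairs $(X,D)$ with $K_X+D\sim_{\mathbb Q}0$.

Zhang [23] showed that if $(X,D)$ is log canonical and $-(K_X+D)$ is nef, then a variety dominated by $X$ is uniruled or has Kodaira dimension zero. For klt pairs this has grown into a structure theorem for the maximal rationally connected fibration [7], [19], which fails for log canonical pairs [3]. These results say nothing when $X$ is rationally connected.

By analogy with abundance, one would like to enlarge $D$ to a log Calabi–Yau boundary. This is already impossible for some surfaces (Remark 2). We show that it becomes possible on a birational model, and that nonvanishing is the only possible obstruction. Here nonvanishing is the following statement.

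> $(\mathrm{NV}_d)$ If $(W,\Delta)$ is a $\mathbb Q$-factorial projective klt pair of dimension $d$ and $-(K_W+\Delta)$ is nef, then $-(K_W+\Delta)$ is numerically effective, i.e. numerically equivalent to an effective $\mathbb Q$-divisor.

It is known for $d\le 3$ [14], [18]. The *coregularity* of $(X,D)$ is the least dimension of a log canonical centre on a dlt model, and is $\dim X$ if the pair is klt.

**Main Theorem.** *Let $(X,D)$ be a projective log canonical pair of coregularity $w$, where $D$ is an effective $\mathbb Q$-divisor and $-(K_X+D)$ is nef. Then at least one of the following holds.*

1. *There is a birational map $X\dashrightarrow X'$ to a projective log Calabi–Yau pair $(X',D')$. It contracts no component of $D$, the divisor $D'$ is at least the strict transform of $D$, and every log canonical place of $(X,D)$ is one of $(X',D')$.*
2. *$(\mathrm{NV}_d)$ is false for some $d$ with $4\le d\le w$.*

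*Remark 1.* Thus anticanonical nonvanishing implies, in every dimension, that the varieties in Zhang's theorem have exactly the same birational classes as log Calabi–Yau pairs. We do not prove $(\mathrm{NV}_d)$ for $d\ge4$, so in full generality (1) remains conditional. The three corollaries below are unconditional. For nonvanishing on manifolds with smoothly semipositive anticanonical bundle, see [22].

*Remark 2.* The birational map is necessary. Let $X$ be the ruled surface given by the nonsplit extension of $\mathcal O$ by $\mathcal O$ on an elliptic curve, with its distinguished section $C$. Then $-K_X$ is nef, and $2C$ is the only effective $\mathbb Q$-divisor in its numerical class. A rational example is the blow-up of $\mathbb P^2$ at nine very general points of a cuspidal cubic. In both cases nonvanishing holds, but the divisor it provides is not log canonical.

**Corollary 1.** *Conclusion (1) holds whenever the coregularity is at most three. In particular it holds if $\dim X\le3$. It also holds if $\dim X=4$ and either $(X,D)$ is not klt or $-(K_X+D)$ is numerically effective.*

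**Corollary 2.** *In any dimension, conclusion (1) holds if $(X,D)$ has a log canonical centre on whose normalization $-(K_X+D)$ is numerically equivalent to a semiample divisor. For example, it holds if some log canonical centre is a point or a curve.*

The proof works for generalized pairs, and so it also applies to the bases of fibrations.

**Corollary 3.** *Let $(X,D)$ be as in the Main Theorem, of any dimension. Let $f:X\to Y$ be a surjective morphism with connected fibres onto a normal projective variety of dimension at most three. Then $Y$ is birational to a log Calabi–Yau pair.*

*Remark 3.* If $(\mathrm{NV}_d)$ holds for all $d\le\dim Y$, the same proof gives Corollary 3 without the bound on $\dim Y$.

Our tools are the fibration and $\mathbb P^1$-link theorems of Kollár–Xu and Kollár [17], [15], in the form given by Filipazzi–Svaldi [11], and Ambro's quasi-log theory [1]. Lifting complements from a log canonical centre goes back to Shokurov, and in [9] it is combined with Kollár–Xu models for varieties of Fano type. In our setting the required vanishing fails and sections do not lift. The new step is to lift them with poles along general fibres, and then to remove the poles by a higher-dimensional form of the elementary transformations of ruled surfaces.

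## §2. Proofs

We work over $\mathbb C$. Boundaries have rational coefficients, and a contraction is a projective morphism $f$ with $f_*\mathcal O=\mathcal O$. For generalized pairs we follow [6].

**Definition 1.** A *subtriple* $(X,B,\mathbf M)$ consists of a normal projective variety $X$, a $\mathbb Q$-divisor $B$, and a b-divisor $\mathbf M$ given by a nef $\mathbb Q$-Cartier divisor on some model of $X$. We require that $K_X+B+M_X$ is $\mathbb Q$-Cartier and numerically trivial, and that every generalized log discrepancy $a(v;X,B,\mathbf M)$ is nonnegative. It is a *triple* if $B\ge0$. Two birational subtriples with the same $\mathbf M$ are *crepant* if their log discrepancies agree.

Log resolutions are always chosen so that $\mathbf M$ descends to them. The *strata* of a log resolution are the variety itself and the components of intersections of divisors with coefficient one in the crepant boundary. Their least dimension is the *coregularity*. We say that **(S)** holds if $\mathbf M$ is numerically equivalent to a semiample divisor on some stratum.

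Both notions are crepant invariants. Indeed, under a morphism of log resolutions every stratum is dominated by a stratum, and a minimal stratum maps birationally onto a stratum.

A triple $(Y,B,\mathbf M)$ is *dlt* if $Y$ is $\mathbb Q$-factorial, $(Y,B)$ is dlt, and every generalized lc centre is a stratum of $\lfloor B\rfloor$. In this case put
$$F(v)=a(v;Y,B)-a(v;Y,B,\mathbf M)\ge0 .$$
The function $F$ vanishes at the lc places of $(Y,B)$. By the negativity lemma, $\mathbf M$ therefore descends to $Y$ near the generic point of each stratum. In particular the pair and the triple have the same lc places.

We use two results of Filipazzi–Svaldi, which extend [17, Theorem 49] and [15, Theorem 4.40].

**(F1)** ([11, §4]; see also [9, §2].) Every triple is crepant to a dlt triple $(Y,B,\mathbf M)$ with a contraction $\pi:Y\to Z$ such that all strata dominate $Z$, and $\lfloor B\rfloor$ is the support of an effective divisor which is big and semiample over $Z$. If there are no lc centres, we take $Z=Y$.

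**(F2)** ([11, Theorem 1.4].) Let $g:Y\to T$ be a contraction of quasi-projective varieties, and let $(Y,B,\mathbf M)$ be a $\mathbb Q$-factorial generalized dlt pair with $K_Y+B+M_Y\sim_{\mathbb Q,g}0$. Let $C_0$ be minimal among the strata whose image contains a given point $t$. Then every stratum whose image contains $t$ contains a stratum that is $\mathbb P^1$-linked to $C_0$, and hence has the same dimension and the same image as $C_0$.

By (F2), all minimal strata of a dlt triple have the same dimension. It also gives the following.

$(*)$ If $C$ and $C'$ are strata and $g(C)\cap g(C')\neq\emptyset$, then $C$ contains a stratum which is mapped into $g(C')$.

**Lemma 1.** *Every triple $(X,D,\mathbf M)$ is crepant to a dlt triple $(Y,B,\mathbf M)$ with contractions*
$$Y\xrightarrow{\ g\ }T\xrightarrow{\ p\ }Z$$
*such that all strata dominate $Z$, every component of $D$ is a divisor on $Y$, and $-(K_Y+B)\sim_{\mathbb Q}g^*L$ with $L$ ample over $Z$.*

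*Proof.* Take $(Y_0,B_0,\mathbf M)\to Z$ from (F1), and let $H$ be the relatively big and semiample divisor with support $\lfloor B_0\rfloor$. By [6, Lemma 4.5] there is a dlt modification $(Y,B,\mathbf M)$ of $Y_0$ which extracts the missing components of $D$, and otherwise only lc places.

For small $\epsilon>0$, the generalized pair $(Y_0,B_0-\epsilon H,\mathbf M)$ is klt, and its anti-adjoint divisor is nef and big over $Z$. Its crepant boundary on $Y$ is effective, because every extracted divisor has positive coefficient in $B$. Hence $Y$ is of Fano type over $Z$. By [5], an $M_Y$-MMP over $Z$ ends with a model on which $-(K_Y+B)$ is semiample over $Z$. Since $M_Y$ is the pushforward of a nef divisor, no divisor is contracted.

For small $\epsilon$, the generalized pair $(Y,B,(1+\epsilon)\mathbf M)$ is dlt, and the program above is an MMP for its adjoint divisor. So this pair remains dlt, and therefore so does the triple. Replace $Y$ by the output, and let $T$ be the relative ample model. q.e.d.

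Keep this notation, and put $\pi=p\circ g$. After adding a numerically trivial divisor to $\mathbf M$, we may assume that $K_Y+B+M_Y\sim_{\mathbb Q}0$. Let $W$ be a minimal stratum. Its dimension is the coregularity $w$. Put $V=g(W)$.

**Lemma 2.** *If $(\mathrm{NV}_w)$ or (S) holds, then $g^*L|_W$ is numerically effective.*

*Proof.* Let $W_1$ be a small $\mathbb Q$-factorialization of $W$. Generalized adjunction gives a klt triple $(W_1,\Delta_1,\mathbf N)$, where $\mathbf N$ is the restriction of $\mathbf M$. Since $\mathbf M$ descends at the generic point of $W$, the pullback of $M_Y$ to $W_1$ is $N_{W_1}$ plus an effective divisor. It is therefore enough to show that $N_{W_1}$ is numerically effective.

Under (S), we choose $W$ so that $\mathbf N$ is numerically semiample, and the claim is clear.

Otherwise, for small $\epsilon$ the generalized pair $(W_1,\Delta_1,(1+\epsilon)\mathbf N)$ is klt, and its adjoint divisor is numerically equivalent to the pseudo-effective divisor $\epsilon N_{W_1}$. A projective generalized klt $\mathbb Q$-pair with pseudo-effective adjoint divisor has a minimal model. This is [21] in general, and follows from [8] in dimension at most three. On such a model $W_2$, the pair $(W_2,\Delta_2)$ is klt and $-(K_{W_2}+\Delta_2)\equiv N_{W_2}$ is nef. By $(\mathrm{NV}_w)$ it is numerically effective. On a common resolution, $N_{W_1}$ exceeds $N_{W_2}$ by an effective divisor. q.e.d.

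**Lemma 3.** *No stratum of $Y$ maps onto a proper subvariety of $V$. If $g^*L|_W$ is numerically effective, then there is a numerically trivial $\mathbb Q$-Cartier divisor $N$ on $Z$ such that a positive multiple of $(L+p^*N)|_V$ has a nonzero section.*

*Proof.* The first assertion follows from $(*)$ and the minimality of $W$.

The dlt pair $(Y,B)$ makes $[T,-L]$ a quasi-log canonical pair, whose strata are the images of the strata of $Y$. We use three theorems of Ambro [1] (see [12, Chapter 6]).

- A minimal stratum is normal. Thus $V$ is normal.
- Since $L$ is $p$-ample, the vanishing theorem gives $R^1p_*\mathcal I_V=0$. As $V$ dominates $Z$, we get $p_*\mathcal O_V=\mathcal O_Z$.
- The base point free theorem for $[V,-L|_V]$ shows that a Cartier divisor on $V$ which is nef over $Z$ is semiample over $Z$.

It follows that every numerically trivial $\mathbb Q$-Cartier divisor on $V$ is $\mathbb Q$-linearly equivalent to the pullback of one on $Z$. It remains to show that $L|_V$ is numerically equivalent to an effective $\mathbb Q$-Cartier divisor.

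Let $W\to V'\to V$ be the Stein factorization. The pair obtained from $(Y,B)$ by adjunction to $W$ is klt, and its log canonical divisor is pulled back from $V'$. By [2, Theorem 0.2], $V'$ carries a klt boundary. Hence $V$ has rational singularities [16, Proposition 5.13].

Take resolutions $\tilde V$ of $V$ and $\tilde W$ of $W$ with a morphism $\tilde W\to\tilde V$. Let $E$ be an effective divisor on $\tilde W$ numerically equivalent to the pullback of $L$. Cut $\tilde W$ by general very ample divisors until it is generically finite over $\tilde V$. Restricting $E$ and pushing it forward shows that the pullback of $L$ to $\tilde V$ is numerically effective. Since $V$ has rational singularities, numerically trivial $\mathbb Q$-divisors on $\tilde V$ descend to $V$. q.e.d.

The next lemma removes the poles.

**Lemma 4.** *Let $(Y,\Gamma,\mathbf M)$ be a subtriple with $Y$ $\mathbb Q$-factorial. Let $\pi:Y\to Z$ be a contraction, and let $P$ be an effective Cartier divisor on $Z$. Assume that:*

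*(a) the negative part of $\Gamma$ is supported in $\pi^{-1}(P)$;*

*(b) each component of $P$ is dominated by a divisor $u$ over $Y$ with $a(u;Y,\Gamma,\mathbf M)\le1$.*

*Then $(Y,\Gamma,\mathbf M)$ is crepant to a triple, by a map which contracts no divisor of nonnegative coefficient.*

*Proof.* Let $\mu:Y'\to Y$ be a log resolution on which the divisors $u$ appear. Write the crepant boundary as $\Gamma^+-\Gamma^-$, where $\Gamma^\pm$ are effective and have no common component. Then
$$K_{Y'}+\Gamma^++M_{Y'}\equiv\Gamma^- .$$
Let $\Theta=\Gamma^--N_\sigma(\Gamma^-)$ be the positive part of the divisorial Zariski decomposition [20]. We have $0\le\Theta\le\Gamma^-$, and $\Theta$ is nonnegative on every curve not contained in a certain countable union of subvarieties of codimension at least two. We claim that $\Theta=0$.

Recall Birkar's negativity lemma [4, Lemma 3.3]. Suppose that the negative part of a divisor $E$ is very exceptional for a contraction, and that $-E$ is nef on the very general contracted curves of each component of that part. Then $E\ge0$. Here a vertical divisor is very exceptional if every prime divisor of the base is dominated by a prime divisor outside its support.

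Applied to $\mu$, the lemma gives $\Theta\le\mu^*\mu_*\Theta$. By (a), $\Theta$ therefore lies over $P$. By (b), it is very exceptional over $Z$. Applied to $\pi\circ\mu$, the lemma now gives $\Theta\le0$. This proves the claim.

Let $H$ be ample on $Y'$, and let $\lambda>0$ be small and rational. By the claim, $N_\sigma(\Gamma^-+\lambda H)$ has the same support as $\Gamma^-$. Since $M_{Y'}+\lambda H$ is ample, the big divisor $K_{Y'}+\Gamma^++M_{Y'}+\lambda H$ has a $\mathbb Q$-factorial minimal model $X'$ by [5]. The map $Y'\dashrightarrow X'$ contracts exactly the components of $\Gamma^-$. The pushforward of $K_{Y'}+\Gamma^+-\Gamma^-+M_{Y'}$ is numerically trivial and has effective boundary. By the negativity lemma, it defines a crepant triple on $X'$. q.e.d.

*Proof of the Main Theorem.* Assume that (2) fails, so that $(\mathrm{NV}_d)$ holds for all $d\le w$. The divisor $-(K_X+D)$ defines a triple $(X,D,\mathbf M)$. We prove the following for an arbitrary triple.

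**Claim.** *Let $(X,D,\mathbf M)$ be a triple of coregularity $w$, and assume $(\mathrm{NV}_w)$ or (S). Then there are a rational number $0<c\le1$ and a triple $(X',D',(1-c)\mathbf M)$, with $X'$ birational to $X$, such that:*

- *each component of $D$ appears in $D'$ with at least the same coefficient;*
- *each lc place of the old triple is an lc place of the new one;*
- *either $c=1$, or the new triple has coregularity less than $w$.*

Granting the Claim, after at most $w+1$ applications the nef part is zero. We then have a log canonical pair with $K_{X'}+D'\equiv0$, and $K_{X'}+D'\sim_{\mathbb Q}0$ by [13]. This gives (1).

We prove the Claim in five steps, on the model $(Y,B,\mathbf M)$ of Lemma 1.

*Step 1. The number $c$.* Put $L'=L+p^*N$, with $N$ given by Lemmas 2 and 3. Choose $m$ so large and divisible that $mL'$ is Cartier, there is a section $0\ne\sigma\in H^0(V,mL'|_V)$, the sheaf $\mathcal I_V(mL')$ is $p$-generated, and $R^1p_*\mathcal I_V(mL')=0$. Let $\mathfrak a\subset\mathcal O_T$ be the ideal of the zero scheme $\Sigma\subsetneq V$ of $\sigma$. For a divisor $v$ over $Y$ and $t\in[0,1]$, put
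$$\Phi_t(v)=a(v;Y,B)-(1-t)F(v)-\frac tm\,v(\mathfrak a).$$
This is the log discrepancy of $(Y,B+\frac tm\mathfrak a,(1-t)\mathbf M)$. Its nonnegativity can be tested on finitely many divisors of one log resolution.

We have $\Phi_0(v)=a(v;Y,B,\mathbf M)\ge0$. If $\Phi_0(v)=0$, then the centre of $v$ is a stratum, so $F(v)=0$. By Lemma 3 this stratum does not map into $\Sigma$, so $v(\mathfrak a)=0$. Thus $\Phi_t(v)=0$ for all $t$. It follows that
$$c=\max\{t\in[0,1]:\Phi_t\ge0\}$$
is positive and rational.

If $c<1$, fix a divisor $v_0$ with $\Phi_c(v_0)=0$ and $\Phi_1(v_0)<0$. Since $a(v_0;Y,B)\ge0$, we have $v_0(\mathfrak a)>0$. So the centre of $v_0$ maps into $\Sigma$.

*Step 2. Lifting with poles.* Let $A$ be a sufficiently positive very ample divisor on $Z$. By the choice of $m$, the sheaf $\mathcal I_V(mL'+p^*A)$ is globally generated and has no $H^1$. Let $P=\operatorname{div}(\rho)$ be a general member of $|A|$. If $Z$ is a point, take $A=P=0$ and $\rho=1$.

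Let $\mathfrak b\subset\mathcal O_T$ be the ideal of the zero scheme of $\rho\sigma$ on $V$. Then
$$\rho\,\mathfrak a\subset\mathfrak b\subset\mathfrak a ,$$
and the sections $s\in H^0(T,mL'+p^*A)$ with $s|_V\in\mathbb C\rho\sigma$ generate $\mathfrak b(mL'+p^*A)$. Let $G$ be the divisor of $g^*s$ for a general such $s$, and put
$$\Gamma=B+\frac cm\,(G-\pi^*P).$$
Since $G-\pi^*P\equiv mM_Y$, we have $K_Y+\Gamma+(1-c)M_Y\equiv0$. The log discrepancies of $(Y,\Gamma,(1-c)\mathbf M)$ are
$$a_\Gamma(v)=a(v;Y,B)-(1-c)F(v)-\frac cm\bigl(v(G)-v(\pi^*P)\bigr).$$

Take a log resolution of $B$, $\pi^*P$, $\mathfrak a$ and $\mathfrak b$ on which $v_0$ appears, if it is defined. For each divisor $v$ of the resulting normal crossing divisor,
$$v(G)=v(\mathfrak b)\le v(\mathfrak a)+v(\pi^*P),$$
so $a_\Gamma(v)\ge\Phi_c(v)\ge0$. The free part of $G$ is smooth, is transversal to this divisor, and has coefficient $c/m\le1$. Hence $(Y,\Gamma,(1-c)\mathbf M)$ is a subtriple.

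As $P$ is general, $\pi^*P$ contains no component of $B$, no stratum, and not the centre of $v_0$. Also $G$ contains no stratum, since no stratum maps into the zero set of $\mathfrak b$. Consequently no coefficient of a component of $B$ has decreased, and all old lc places remain lc places. If $c<1$, then $a_\Gamma(v_0)=\Phi_c(v_0)=0$.

*Step 3. If $c<1$, the coregularity drops.* Over $U=Z\setminus P$ the boundary $\Gamma$ is effective, and $K_Y+\Gamma+(1-c)M_Y$ is $\mathbb Q$-linearly trivial over $T$. Take a $\mathbb Q$-factorial dlt modification $Y^\dagger$ of this generalized pair over $U$. We may assume that it is an isomorphism over the generic point of $W$, where the pair is log smooth and $\mathbf M$ descends.

The strict transform $W^\dagger$ of $W$ is a stratum of dimension $w$ which maps onto $V\cap p^{-1}(U)$. The centre of $v_0$ on $Y^\dagger$ is a stratum which maps into $\Sigma\subsetneq V$. By $(*)$, $W^\dagger$ contains a stratum which maps into $\Sigma$. This stratum has dimension less than $w$.

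*Step 4. A divisor of log discrepancy at most one over each component of $P$.* Let $P_i$ be a component of $P$. Since $W$ dominates $Z$, some component $Q$ of $\pi^*P|_W$ dominates $P_i$.

As $P$ is general, the following hold at the generic point of $Q$. The variety $Y$ is smooth and $\mathbf M$ descends. The boundary is $B=\{x_1\cdots x_r=0\}$, and $W=\{x_1=\dots=x_r=0\}$. The functions $x_1,\dots,x_r,\rho$ form a regular system of parameters.

Let $u$ be the divisor obtained by blowing up $Q$; if $r=0$, let $u=Q$. Then
$$a(u;Y,B)=(r+1)-r=1,\qquad F(u)=0,\qquad u(\pi^*P)=1 .$$
The restriction of $s$ to $V$ is a multiple of $\rho\sigma$, so $G$ contains $Q$ and $u(G)\ge1$. Therefore
$$a_\Gamma(u)=1-\frac cm\,\bigl(u(G)-1\bigr)\le1 .$$

*Step 5. Removing the poles.* The negative part of $\Gamma$ lies over $P$. By Step 4, Lemma 4 applies and gives a triple $(X',D',(1-c)\mathbf M)$ crepant to $(Y,\Gamma,(1-c)\mathbf M)$. The components of $D$ are divisors on $Y$ with positive coefficient in $\Gamma$, so they are not contracted. The other assertions of the Claim were proved in Steps 2 and 3. q.e.d.

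*Proof of Corollary 1.* If $w\le3$, alternative (2) is empty. This covers the case $\dim X\le3$ and the case of non-klt fourfolds.

Let $(X,D)$ be a klt fourfold pair with $-(K_X+D)\equiv E\ge0$. If $(X,D+E)$ is log canonical, it is log Calabi–Yau by [13]. Otherwise let $c<1$ be the log canonical threshold of $E$. The triple $(X,D+cE,(1-c)\mathbf M)$ has coregularity at most three, and we apply the Claim repeatedly. q.e.d.

*Proof of Corollary 2.* Some stratum of a log resolution dominates the given centre, so (S) holds. The Claim preserves lc places and only rescales $\mathbf M$, so (S) also holds for the new triple. We can therefore apply the Claim repeatedly, without any use of $(\mathrm{NV}_d)$. q.e.d.

*Proof of Corollary 3.* The adjoint divisor of the triple $(X,D,\mathbf M)$ is zero. The canonical bundle formula for generalized pairs [10, Theorem 1.4] gives a triple $(Y,D_Y,\mathbf N)$. Its coregularity is at most $\dim Y\le3$, and we apply the Claim repeatedly. q.e.d.
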